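\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of positive semigroups beyond $L^p$]{Stability of positive semigroups beyond $L^p$: extensions and converses of Weis's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
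\subjclass[2020]{47D06, 47B65, 46E30, 46B42}
\keywords{positive semigroup, spectral bound, growth bound, small-gain condition, Orlicz space, Banach lattice}

\begin{abstract}
By a theorem of Weis, the growth bound of a positive $C_0$-semigroup on an $L^p$-space equals the spectral bound of its generator. We ask whether this property singles out the $L^p$-spaces. Our main result shows that it does not, even among reflexive rearrangement invariant spaces: for each $p\in(1,\infty)$ we give an explicit Young function $F$ of index $p$, not equivalent to a power, such that Weis's theorem holds on the Orlicz space $L^F(\mu)$ for every $\sigma$-finite measure $\mu$. On these spaces, uniform exponential stability is thus equivalent to a small-gain condition.

We also prove that several converses of Weis's theorem do hold. A Banach lattice $X$ is lattice isomorphic to an $L^p$-space if and only if the theorem is true on all closed sublattices of $L^p(0,1;X)$. Among Lorentz spaces, mixed norm spaces and Orlicz spaces with eventually monotone index function, it is true only on the Lebesgue spaces.
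\end{abstract}

\maketitle

\section{Introduction}

Gl\"uck and Mironchenko \cite[Theorem~3.1]{GM} proved that the generator $A$ of a positive $C_0$-semigroup on an ordered Banach space with normal and generating cone has spectral bound $s(A)<0$ if and only if it satisfies the \emph{uniform small-gain condition}
\begin{equation}\label{eq:sg}
\dist(Ax,X^+)\ge\eta\norm{x}\qquad\text{for some }\eta>0\text{ and all }0\le x\in\dom(A).
\end{equation}
What one wants to conclude from \eqref{eq:sg} is uniform exponential stability, that is, negativity of the growth bound $\omega(A)$. Whether this is possible depends on the space. We say that a Banach lattice has the \emph{Weis property} if $s(A)=\omega(A)$ for every positive $C_0$-semigroup on it. By rescaling, these are precisely the Banach lattices on which \eqref{eq:sg} characterizes stability.

\subsection*{Spectral bound and growth bound}

Weis \cite{W95,W98} showed that all $L^p$-spaces with $1\le p<\infty$ have this property; other proofs are due to Montgomery-Smith \cite{MS} and Vogt \cite{V}. AM-spaces have it, too \cite{BD,AG}; see also \cite[Theorem~3.5]{GM}. Recent work extends Weis's theorem to individually eventually positive semigroups \cite{A} and to noncommutative $L^p$-spaces \cite{CLR}. On $p$-convex and $q$-concave lattices, Rozendaal and Veraar \cite{RV} obtained a substitute in which the initial values need $\frac1p-\frac1q$ orders of smoothness.

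The classical counterexamples live on intersections of two spaces, such as $L^p\cap L^q$; see \cite{GVW} and \cite[Example~5.1.11]{ABHN}. The proofs for $1<p<\infty$ all use that the space is $p$-convex and $p$-concave for the same $p$, which characterizes $L^p$. This suggests that a reflexive rearrangement invariant space with the Weis property must be an $L^p$-space.

\subsection*{Contributions}

We show that this is false, and that it becomes true under natural additional hypotheses.

After preparations in Section~\ref{sec:prelim}, we prove in Section~\ref{sec:criterion} a sufficient condition for the Weis property of an Orlicz space. It is a scalar condition on the Young function. In Section~\ref{sec:main} we verify it for a family of self-similar perturbations of $t^p$. This gives our main result, Theorem~\ref{thm:main}. To the best of our knowledge, it provides the first reflexive rearrangement invariant spaces other than $L^p$ with the Weis property.

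Section~\ref{sec:sublattices} contains a converse of Weis's theorem for arbitrary Banach lattices: $X$ is lattice isomorphic to an $L^p$-space if and only if all closed sublattices of $L^p(0,1;X)$ have the Weis property. We also show that every Orlicz space over $(0,1)$ other than $L^p$ has a closed sublattice without the property. So Theorem~\ref{thm:main} cannot follow from convexity or concavity inequalities, which pass to sublattices. In Section~\ref{sec:classical} we construct counterexamples on Lorentz spaces, on mixed norm spaces and on regular Orlicz spaces such as $L^p\log L$. We do not obtain a condition on the Young function that is both necessary and sufficient.

Some ingredients have precedents. Lemma~\ref{lem:slow} uses the two endpoint estimates behind Weis's interpolation proof \cite{W98}, and the random sequence in Subsection~\ref{subsec:chain} is a coarse-grained Doob transform. Encoding a sequence of two symbols in a Young function goes back to Lindenstrauss and Tzafriri \cite[Section~4.c]{LT1}. Lemma~\ref{lem:rot} abstracts the mechanism of the counterexamples in \cite{GVW,ABHN}.

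\subsection*{Notation and terminology}

Banach lattices are real, and spectral notions refer to the complexification. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The resolvent is denoted by $\Res(\lambda,A)$ and expectation by $\E$.

\section{Positive semigroups and Orlicz spaces}\label{sec:prelim}

\subsection{Positive semigroups}

Let $A$ generate a positive $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach lattice. For real $\lambda>s(A)$ one has
\begin{equation}\label{eq:laplace}
\Res(\lambda,A)x=\int_0^\infty e^{-\lambda t}T(t)x\dx t
\end{equation}
as an improper integral \cite[Theorem~5.3.1]{ABHN}. Conversely, if the operators $\int_0^\tau e^{-\lambda t}T(t)\dx t$ are bounded uniformly in $\tau$, then the Laplace transform converges to the right of $\lambda$, so $s(A)\le\lambda$.

The Weis property is invariant under lattice isomorphisms. It passes to projection bands, since a counterexample on a band can be extended by $e^{-ct}\id$, with $c$ large, on the complementary band. Weis's theorem holds for arbitrary measures \cite{V} (for $p=1$ see also \cite[Section~5.3]{ABHN}).

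\subsection{Orlicz spaces}

A \emph{Young function} is a convex increasing bijection $F$ of $[0,\infty)$. For a $\sigma$-finite measure space $(\Omega,\mu)$, the Orlicz space $L^F(\mu)$ carries the norm $\norm{x}=\inf\{\lambda>0:\int F(|x|/\lambda)\dx\mu\le1\}$; see \cite{RR} for the standard facts used below.

We call $\gamma\colon\R\to\R$ a \emph{profile} of $F$ if $F^{-1}(e^v)\asymp e^{\gamma(v)}$ on $\R$ and, for some $\kappa>0$,
\begin{equation}\label{eq:slope}
\kappa\le\frac{\gamma(v')-\gamma(v)}{v'-v}\le1-\kappa\qquad\text{for all }v<v'.
\end{equation}
A profile exists if and only if $F$ and its complementary function $G$ satisfy the global $\Delta_2$-condition. Then $X=L^F(\mu)$ is reflexive, has order continuous norm, and $X'=L^G(\mu)$ with equivalent norms. Every $\gamma$ that satisfies \eqref{eq:slope} is a profile: take $F^{-1}(t)=\int_0^te^{\gamma(\log s)}s^{-1}\dx s$.

Given a profile, set $\alpha(t)=e^{\gamma(\log t)}$, $\beta(t)=t/\alpha(t)$ and $\alpha(0)=\beta(0)=0$. Both functions are increasing, and $\alpha(t)/t$ and $\beta(t)/t$ are decreasing. Since $t\le F^{-1}(t)G^{-1}(t)\le2t$, we have $\alpha\asymp F^{-1}$ and $\beta\asymp G^{-1}$.

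\begin{lemma}\label{lem:orlicz}
There is a number $c_0\ge1$ such that the following assertions hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $0\le\rho\in L^1(\mu)$, then $\norm{\alpha(\rho)}_X$ and $\norm{\beta(\rho)}_{X'}$ are at most $c_0\max\{1,\int\rho\}$.
\item For $x\in X^+$ and $y\in(X')^+$ there are $\rho,\rho'\ge0$ with integral at most $1$ such that $x\le c_0\norm{x}\alpha(\rho)$ and $y\le c_0\norm{y}\beta(\rho')$.
\item The map $\rho\mapsto\alpha(\rho)$ is continuous from $L^1(\mu)^+$ to $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $\alpha(\rho)\le\lambda\alpha(\rho/\lambda)$ with $\lambda=\max\{1,\int\rho\}$. For (b), take $\rho=F(x/\norm{x})$. The same arguments work for $\beta$. As $\alpha$ is increasing and subadditive, $|\alpha(\rho_1)-\alpha(\rho_2)|\le\alpha(|\rho_1-\rho_2|)$. Moreover $\alpha(\lambda t)\le\lambda^\kappa\alpha(t)$ for $\lambda\le1$, so (c) follows from (a).
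\end{proof}

\section{A stability criterion on Orlicz spaces}\label{sec:criterion}

\subsection{Ramps}

Let $\gamma$ be a profile of $F$. For $a=(w,u)\in\Z^2$ define
\[
m(a)=u-w,\qquad \Gamma(a)=\gamma(u)-\gamma(w),\qquad \Gamma^*(a)=m(a)-\Gamma(a),
\]
and $P_a(j)=\gamma(u)-\gamma(u-j)$. Up to a bounded error, $P_a(j)$ is the logarithm of the norm of a sum of $e^j$ disjoint normalized indicator functions of sets of measure $e^{-u}$. Note that $\Gamma(a)=P_a(m(a))$, and that $\Gamma(a)$ and $\Gamma^*(a)$ have the same sign as $m(a)$.

\begin{definition}
Let $k\in\N$ and $\Delta,\varepsilon>0$. A \emph{$(k,\Delta,\varepsilon)$-ramp} for $\gamma$ is a sequence $a_0,\dots,a_k$ in $\Z^2$ with all $m(a_i)>0$ and with the following properties. Whenever $a=a_i$ and $a'=a_{i'}$ with $i<i'$, and $m=m(a)$, $m'=m(a')$, one has
\begin{enumerate}[label=(R\arabic*)]
\item $\Gamma(a')\le\Gamma(a)-\Delta$ and $\Gamma^*(a')\ge\Gamma^*(a)+\Delta$;
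\item for all integers $0\le j\le\min\{m,m'\}$,
\[
P_{a'}(j)\le P_a(j)+\varepsilon\Delta+4\log\big(1+\min\{j,\max\{m,m'\}-j\}\big).
\]
\end{enumerate}
\end{definition}

So a ramp is a family of pieces of the graph of $\gamma$ that are almost ordered along their whole length and strictly ordered at their ends.

\begin{theorem}\label{thm:criterion}
Let $F$ be a Young function with profile $\gamma$ and let $\mu$ be $\sigma$-finite. If $L^F(\mu)$ does not have the Weis property, then for all $k\in\N$ and $\varepsilon>0$ there exist $(k,\Delta,\varepsilon)$-ramps for all sufficiently large $\Delta$.
\end{theorem}

For $\gamma(v)=v/p$ the two inequalities in (R1) contradict each other, so the theorem contains Weis's theorem for $1<p<\infty$. We will find the ramp as a typical realization of a random sequence built from an almost extremal orbit. The spectral bound gives (R1) and the growth bound gives (R2).

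\subsection{A random sequence associated with an orbit}\label{subsec:chain}

For the rest of this section, let $(T(t))_{t\ge0}$ be a positive $C_0$-semigroup on $X=L^F(\mu)$ with $s(A)<\omega(A)$. After rescaling, $\omega(A)=0$ and $s(A)<-\delta<0$. Fix $k\in\N$. Let $h\ge2$ be an integer and set
\[
n=kh+1,\qquad M=\sup_{t\le n}\norm{T(t)},\qquad D=\sqrt h+\log(2c_0M).
\]
Since $\omega(A)=0$, both $\log M$ and $D$ are $o(h)$ as $h\to\infty$.

The operator $T(n)$ has spectral radius $1$. So there are $x\in X^+$ and $y\in(X')^+$ of norm at most $2$ with $\langle y,T(n)x\rangle=1$. For $t\in[0,n]$ put
\[
x_t=T(t)x,\qquad y_t=T(n-t)'y,\qquad \pi_t=x_ty_t.
\]
Each $\pi_t$ is a probability density. By reflexivity the dual semigroup is strongly continuous, so $t\mapsto\pi_t$ is continuous in $L^1(\mu)$.

For $N\in\N$ and $0\le i\le k$ let $W_i=\{ih+l/N:\,l=0,\dots,N-1\}$. Define
\[
\bar\pi_i=\frac1N\sum_{t\in W_i}\pi_t,\qquad R_{ii'}=\frac1N\sum_{|l|<N}T\big((i'-i)h+l/N\big)\quad(i<i').
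\]
As $N\to\infty$, the densities $\bar\pi_i$ converge in $L^1(\mu)$, so $\alpha(\bar\pi_i)$ converges in $X$. The operators $R_{ii'}$ converge strongly to the integral of $T$ over $[(i'-i)h-1,(i'-i)h+1]$. By \eqref{eq:laplace}, this integral is dominated by $e^{-\delta(h-1)}\Res(-\delta,A)$. Hence we can fix $N$ such that
\begin{equation}\label{eq:flat}
\langle\beta(\bar\pi_{i'}),R_{ii'}\alpha(\bar\pi_i)\rangle\le c_1e^{-\delta h}\qquad\text{for all }i<i',
\end{equation}
where $c_1=2c_0^2e^\delta\norm{\Res(-\delta,A)}$. None of the constants below depends on $N$.

For $t\in W_i$ and $a=(w,u)\in\Z^2$, let $\Omega_t(a)$ be the set on which
\begin{gather*}
e^u\le\pi_t<e^{u+1},\qquad e^w\le\bar\pi_i<e^{w+1},\\
\pi_t\ge e^{-\sqrt h}\bar\pi_i,\qquad x_t\le e^D\alpha(\pi_t),\qquad y_t\le e^D\beta(\pi_t).
\end{gather*}
Let $\Omega_t(*)$ be the complement of the union of these sets. By Lemma~\ref{lem:orlicz}(b), $x_t\le2c_0M\alpha(\rho)$ with $\int\rho\le1$. Thus $x_t\le e^D\alpha(\pi_t)$ outside the set $\{\rho>e^{\sqrt h}\pi_t\}$, over which $\pi_t$ has integral at most $e^{-\sqrt h}$. The other two conditions in the second line are treated in the same way, so
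\begin{equation}\label{eq:bad}
\int_{\Omega_t(*)}\pi_t\dx\mu\le3e^{-\sqrt h}.
\end{equation}
On $\Omega_t(a)$ we have
\begin{equation}\label{eq:pointwise}
x_t\le e^{D+1}e^{\gamma(u)},\qquad y_t\le e^{D+1}e^{u-\gamma(u)},\qquad e^{-\sqrt h-1}\le e^{m(a)}\le e\,\frac{\pi_t}{\bar\pi_i}\le eN.
\end{equation}

Let $Q_t(a)$ denote multiplication by the indicator function of $\Omega_t(a)$. To a point $(a_0,\dots,a_k)\in(\Z^2\cup\{*\})^{k+1}$ we assign the mass
\[
\frac1{N^{k+1}}\sum_{t_0\in W_0,\dots,t_k\in W_k}\big\langle y_{t_k},Q_{t_k}(a_k)T(t_k-t_{k-1})\cdots Q_{t_1}(a_1)T(t_1-t_0)Q_{t_0}(a_0)x_{t_0}\big\rangle\ge0.
\]
By order continuity, $\sum_aQ_t(a)=\id$ strongly. Hence this is a probability measure, and we regard $a_0,\dots,a_k$ as random variables. By \eqref{eq:bad}, each of them equals $*$ with probability at most $3e^{-\sqrt h}$.

For $\varphi\colon\Z^2\to[0,\infty)$ set $\varphi(*)=0$ and $[\varphi]_t=\sum_a\varphi(a)\one_{\Omega_t(a)}$. Summing out the other variables gives, for $i<i'$,
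\begin{equation}\label{eq:marginal}
\E\big[\varphi(a_i)\psi(a_{i'})\big]=\frac1{N^2}\sum_{t\in W_i,\;t'\in W_{i'}}\big\langle[\psi]_{t'}y_{t'},\,T(t'-t)([\varphi]_tx_t)\big\rangle.
\end{equation}
We use this only when $[\varphi]_t$ and $[\psi]_{t'}$ are bounded. In the next two lemmas, all random variables are understood to vanish if $a_i=*$ or $a_{i'}=*$.

\subsection{Two moment estimates}

\begin{lemma}\label{lem:slow}
For $i<i'$, both $\E\,e^{\Gamma(a_{i'})-\Gamma(a_i)}$ and $\E\,e^{\Gamma^*(a_i)-\Gamma^*(a_{i'})}$ are at most $c_1e^{2D+3-\delta h}$.
\end{lemma}

\begin{proof}
Let $t\in W_i$ and $t'\in W_{i'}$. On $\Omega_t(a)$ we have $e^{\gamma(w)}\le\alpha(\bar\pi_i)$ and $e^{w-\gamma(w)}\le\beta(\bar\pi_i)$, and similarly on $\Omega_{t'}(a)$. So \eqref{eq:pointwise} gives
\[
[e^{-\Gamma}]_tx_t\le e^{D+1}\alpha(\bar\pi_i),\qquad [e^{-\Gamma^*}]_{t'}y_{t'}\le e^{D+1}\beta(\bar\pi_{i'}).
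\]
Since $\Gamma+\Gamma^*=m$, it also gives
\[
[e^{\Gamma^*}]_tx_t\le e^{D+2}\frac{\pi_t}{\bar\pi_i}\alpha(\bar\pi_i),\qquad [e^{\Gamma}]_{t'}y_{t'}\le e^{D+2}\frac{\pi_{t'}}{\bar\pi_{i'}}\beta(\bar\pi_{i'}).
\]
Insert the first and the fourth inequality into \eqref{eq:marginal}. Sum first over $t$, using $\frac1N\sum_tT(t'-t)\le R_{ii'}$, and then over $t'$, using $\frac1N\sum_{t'}\pi_{t'}=\bar\pi_{i'}$. The result is
\[
\E\,e^{\Gamma(a_{i'})-\Gamma(a_i)}\le e^{2D+3}\langle\beta(\bar\pi_{i'}),R_{ii'}\alpha(\bar\pi_i)\rangle,
\]
and \eqref{eq:flat} applies. For the other expectation, use the second and the third inequality and sum first over $t'$.
\end{proof}

For integers $0\le j\le m(a)$ let
\[
\nu_j(a)=\tfrac14\big((1+j)^{-2}+(1+m(a)-j)^{-2}\big),
\]
and let $\nu_j(a)=0$ for all other $j$. Then $\sum_j\nu_j(a)\le1$.

\begin{lemma}\label{lem:fast}
For $i<i'$ one has
\[
\E\sum_j\nu_j(a_i)\,\nu_j(a_{i'})\,e^{P_{a_{i'}}(j)-P_{a_i}(j)}\le80c_0^2Me^{2D+2}.
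\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:marginal} for each $j$ and sort the terms by $\tau=t'-t$, which takes fewer than $2N$ values. Fix $\tau$. Let $\lambda=(t,j)$ run through the pairs with $t\in W_i$, $t+\tau\in W_{i'}$ and $0\le j\le1+\log N$; by \eqref{eq:pointwise}, larger $j$ do not contribute. Writing $a=(w,u)$, set
\[
p_\lambda=\frac{e^j}{10N},\qquad \rho_\lambda=\sum_a\nu_j(a)e^{u-j}\one_{\Omega_t(a)},\qquad \rho'_\lambda=\sum_a\nu_j(a)e^{u-j}\one_{\Omega_{t+\tau}(a)}.
\]
For $\nu\le1$ we have $\nu\alpha(s)\le\alpha(\nu s)$, and likewise for $\beta$. So \eqref{eq:pointwise} yields
\[
[\nu_je^{-P(j)}]_t\,x_t\le e^{D+1}\alpha(\rho_\lambda),\qquad [\nu_je^{P(j)}]_{t+\tau}\,y_{t+\tau}\le e^{D+1}e^j\beta(\rho'_\lambda).
\]
Hence the terms that belong to $\tau$ add up to at most $10N^{-1}e^{2D+2}S$, where
\[
S=\sum_\lambda p_\lambda\langle\beta(\rho'_\lambda),T(\tau)\alpha(\rho_\lambda)\rangle.
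\]
It suffices to prove $S\le4c_0^2M$.

We have $\sum_je^j\rho_{(t,j)}\le\pi_t$ and $\sum_je^j\rho'_{(t,j)}\le\pi_{t+\tau}$. Thus
\begin{equation}\label{eq:mass}
\int\rho_\lambda\le1\qquad\text{and}\qquad\sum_\lambda p_\lambda\int\rho_\lambda\le\frac1{10},
\end{equation}
and the same holds for $\rho'_\lambda$. Let $E_\lambda=\{\rho_\lambda>0\}$. A point of $\Omega_t(a)$ lies in $E_{(t,j)}$ only if $j\le m(a)$. So the bound $e^{m(a)}\le e\pi_t/\bar\pi_i$ gives, pointwise on $\{\bar\pi_i>0\}$ and hence everywhere,
\begin{equation}\label{eq:overlap}
\sum_\lambda p_\lambda\one_{E_\lambda}\le\frac1{10}\cdot\frac{e^2}{e-1}\le\frac12.
\end{equation}

Now let $\xi_\lambda$ be independent $\{0,1\}$-valued random variables with means $p_\lambda\le e/10$. Define
\[
f_\lambda=\xi_\lambda\,\alpha(\rho_\lambda)\prod_{\lambda'\ne\lambda}(1-\xi_{\lambda'}\one_{E_{\lambda'}}),\qquad \rho=\sum_\lambda\xi_\lambda\rho_\lambda,\qquad \rho'=\sum_\lambda\xi_\lambda\rho'_\lambda.
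\]
By \eqref{eq:overlap} and independence, $\E f_\lambda\ge\frac12p_\lambda\alpha(\rho_\lambda)$. The functions $f_\lambda$ are disjoint, so $\sum_\lambda f_\lambda\le\alpha(\rho)$. If $f_\lambda\ne0$, then $\xi_\lambda=1$ and so $\beta(\rho'_\lambda)\le\beta(\rho')$. Positivity of $T(\tau)$ and Lemma~\ref{lem:orlicz}(a) now give
\[
S\le2\,\E\langle\beta(\rho'),T(\tau)\alpha(\rho)\rangle\le2c_0^2M\,\E\Big[\max\Big\{1,\int\rho\Big\}\max\Big\{1,\int\rho'\Big\}\Big].
\]
By \eqref{eq:mass}, $\int\rho$ is a sum of independent $[0,1]$-valued variables and has mean at most $\frac1{10}$. Its second moment is therefore less than $1$, and the same is true for $\int\rho'$. By the Cauchy--Schwarz inequality, the last expectation is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Given $\Delta$, choose $h=\lceil2\Delta/\delta\rceil$. By Markov's inequality, each random variable in Lemmas~\ref{lem:slow} and~\ref{lem:fast} exceeds $e^{\sqrt h}$ times its stated bound with probability at most $e^{-\sqrt h}$. As $k$ is fixed, for large $\Delta$ there is a realization with positive mass in which this happens for no pair $i<i'$ and in which no $a_i$ equals $*$. For this realization,
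\begin{gather*}
\Gamma(a_{i'})-\Gamma(a_i)\le-\delta h+o(h),\qquad \Gamma^*(a_i)-\Gamma^*(a_{i'})\le-\delta h+o(h),\\
P_{a_{i'}}(j)-P_{a_i}(j)\le o(h)-\log\nu_j(a_i)-\log\nu_j(a_{i'})
\end{gather*}
for $0\le j\le\min\{m(a_i),m(a_{i'})\}$, where the terms $o(h)$ do not depend on $j$. Since
\[
-\log\nu_j(a)\le\log4+2\log(1+\min\{j,m(a)-j\}),
\]
we obtain (R1) and (R2) for large $\Delta$.

Finally, $\Gamma(a_k)$ and $\Gamma^*(a_0)$ are at least $-\sqrt h-1$ by \eqref{eq:pointwise}. So (R1) gives $\Gamma(a_i)>0$ for $i<k$ and $\Gamma^*(a_k)>0$. Hence all $m(a_i)$ are positive.
\end{proof}

\section{Orlicz spaces with the Weis property}\label{sec:main}

Consider the word
\[
(e_0,\dots,e_8)=(1,-1,-1,1,1,1,1,-1,1).
\]
Since $e_0=e_8=1$, there is a unique sequence $\chi\colon\Z\to\{\pm1\}$ with $\chi(0)=\chi(-1)=1$ and $\chi(9z+d)=\chi(z)e_d$ for $z\in\Z$ and $0\le d\le8$. Let $b\colon\R\to\R$ be the continuous function with $b(0)=0$ that has slope $\chi(z)$ on each interval $[z,z+1]$, $z\in\Z$.

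\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $0<\theta<\min\{\frac1p,1-\frac1p\}$, and let $F$ be a Young function with
\[
F^{-1}(t)\asymp t^{1/p}\exp\big(-\theta\,b(-\log t)\big)\qquad\text{on }(0,\infty).
\]
Let $A$ generate a positive $C_0$-semigroup on $L^F(\mu)$, where $\mu$ is any $\sigma$-finite measure. Then $s(A)=\omega(A)$. In particular, the following assertions are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item \emph{Spectral stability:} $s(A)<0$.
\item \emph{Uniform small-gain condition:} The estimate \eqref{eq:sg} holds.
\item \emph{Uniform exponential stability:} $\omega(A)<0$.
\end{enumerate}
On the other hand, none of the spaces $L^F(0,1)$, $L^F(0,\infty)$ and $\ell^F$ is lattice isomorphic to an $L^q$-space.
\end{theorem}

The function $\gamma(v)=v/p-\theta b(-v)$ satisfies \eqref{eq:slope} with $\kappa=\min\{\frac1p,1-\frac1p\}-\theta$. So such an $F$ exists, and $\gamma$ is a profile of it. For the proof we need two lemmas. A \emph{block of level $r$} is a set of the form $\{9^rz,\dots,9^r(z+1)-1\}$.

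\begin{lemma}\label{lem:b}
Let $r\ge0$, $z$ and $z'$ be integers.
\begin{enumerate}[label=\upshape(\alph*)]
\item One has $\chi(9^rz+l)=\chi(z)\chi(l)$ for $0\le l<9^r$. Moreover, $b(\pm9^r)=\pm3^r$ and $b(3\cdot9^r)=-3^r$.
\item One has $|b(z)-b(z')|\le18\sqrt{|z-z'|}$.
\item If $z\equiv z'\pmod{9^r}$ and $\chi(z+l)=\chi(z'+l)$ for $0\le l<12\cdot9^r$, then $z\equiv z'\pmod{9^{r+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows by induction, since $\sum_de_d=3$ and $e_0+e_1+e_2=-1$.

(b) The partial sums of the word have modulus at most $3$. So $M_r=\max_{[0,9^r]}|b|$ satisfies $M_r\le3^r+M_{r-1}$, and thus $M_r\le\frac32\,3^r$. An interval of length $l\ge1$ meets at most two blocks of level $r$, where $l\le9^r<9l$. Each of them contributes at most $2M_r$ to the increment of $b$, and $4M_r\le18\sqrt l$.

(c) By inspection of the word, four consecutive values of $\chi$ are equal if and only if the first position is congruent to $3$ modulo $9$. Any $12$ consecutive positions contain such a run. This proves the case $r=0$. The general case follows by looking at the positions divisible by $9^r$, because $\chi(9^rz)=\chi(z)$.
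\end{proof}

\begin{lemma}\label{lem:noramp}
Let $k=2\cdot9^5$ and $\varepsilon=\theta/1800$. For all sufficiently large $\Delta$, the profile $\gamma(v)=v/p-\theta b(-v)$ has no $(k,\Delta,\varepsilon)$-ramp.
\end{lemma}

\begin{proof}
Assume that there is such a ramp, and choose $r\ge5$ with $3^r\le\Delta/100<3^{r+1}$. For $a=(w,u)$ and $z=-u$ we have
\[
P_a(j)=j/p+\theta B_z(j),\qquad\text{where }B_z(j)=b(z+j)-b(z).
\]
Colour each integer $z$ by the sign $\chi(\lfloor z/9^r\rfloor)$ and by the residue of $\lfloor z/9^{r-5}\rfloor$ modulo $9^5$. There are $k$ colours. So the ramp has two members $a$ and $a'$, in this order, whose integers $z$ and $z'$ have the same colour. Write $m=m(a)$, $m'=m(a')$ and $m_-=\min\{m,m'\}$.

Let $z''$ be the integer that lies in the same block of level $r$ as $z'$ and satisfies $z''\equiv z\pmod{9^r}$. Then $\chi(z'')=\chi(z)$ and $|z'-z''|<9^{r-5}$. By Lemma~\ref{lem:b}(b),
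\begin{equation}\label{eq:offset}
|B_{z'}(j)-B_{z''}(j)|\le36\cdot3^{r-5}\le3^{r-1}\qquad\text{for all }j.
\end{equation}
Set $g=B_z-B_{z''}$.

\emph{Step 1: The two sequences of signs separate well before the end.}
The two inequalities in (R1) together say that
\[
\theta\big(B_z(m)-B_{z'}(m')\big)\ge\Delta+\max\big\{\tfrac1p(m'-m),\,(1-\tfrac1p)(m-m')\big\}.
\]
The maximum is at least $(\kappa+\theta)|m-m'|$. Since $b$ is $1$-Lipschitz, \eqref{eq:offset} yields
\[
\theta g(m_-)\ge\Delta/2+\kappa|m-m'|.
\]
In particular, there is a least $j_0\in[0,m_-)$ with $\chi(z+j_0)\ne\chi(z''+j_0)$. We have $j_0\ge1$, and $g$ vanishes on $[0,j_0]$. Let $R=m_--j_0$. Lemma~\ref{lem:b}(b) and $\theta<\frac12$ give $\theta g(m_-)\le18\sqrt R$. Hence
\[
R\ge(\Delta/36)^2\ge9^r\qquad\text{and}\qquad|m-m'|\le18R/\kappa.
\]

\emph{Step 2: After the separation, $g$ becomes very negative.}
Let $\ell$ be the largest integer with $9^\ell\le R$ and $z\equiv z''\pmod{9^\ell}$. Then $\ell\ge r$. By Lemma~\ref{lem:b}(a), the product $\chi(z+j)\chi(z''+j)$ is constant while $z+j$ runs through a block of level $\ell$. It changes between $j_0-1$ and $j_0$, so $z+j_0$ is the first point of such a block. Therefore
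\[
g(j_0+l)=\pm2b(l)\qquad\text{for }0\le l\le9^\ell,
\]
with a fixed sign. One of the two numbers $j=j_0+9^{\ell-1}$ and $j=j_0+3\cdot9^{\ell-1}$ thus satisfies $g(j)=-2\cdot3^{\ell-1}$. For this $j$ we have $j\le m_-$ and, by \eqref{eq:offset},
\[
P_{a'}(j)-P_a(j)\ge\theta\,3^{\ell-1}.
\]

\emph{Step 3: The logarithmic term in {\upshape(R2)} is small.}
By the maximality of $\ell$, one of two cases occurs. If $R<9^{\ell+1}$, then $\max\{m,m'\}-j\le(1+18/\kappa)9^{\ell+1}$. If $z\not\equiv z''\pmod{9^{\ell+1}}$, then $j_0<12\cdot9^\ell$ by Lemma~\ref{lem:b}(c), so $j<13\cdot9^\ell$. In both cases (R2) gives
\[
\theta\,3^{\ell-1}\le\varepsilon\Delta+4\log(1+c\,9^\ell),
\]
where $c$ depends only on $\kappa$. But $\varepsilon\Delta\le\frac12\theta\,3^{\ell-1}$, and $\ell\ge r\to\infty$ as $\Delta\to\infty$. This is a contradiction for large $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
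Theorem~\ref{thm:criterion} and Lemma~\ref{lem:noramp} show that $s(A)=\omega(A)$, so (i) and (iii) are equivalent. The equivalence of (i) and (ii) is \cite[Theorem~3.1]{GM}.

Suppose that one of the three spaces is lattice isomorphic to an $L^q$-space; then $q<\infty$ by reflexivity. Sums of $n$ disjoint normalized vectors then have norm $\asymp n^{1/q}$. Applied to indicator functions, this gives $F^{-1}(n)\asymp n^{1/q}$ for the two function spaces and $F^{-1}(1/n)\asymp n^{-1/q}$ for $\ell^F$. By Lemma~\ref{lem:b}(b) we get $q=p$, and then $b$ is bounded on a half-line. This contradicts $b(\pm9^r)=\pm3^r$.
\end{proof}

\section{A converse of Weis's theorem}\label{sec:sublattices}

The situation changes if we require the Weis property on sublattices as well.

\begin{theorem}\label{thm:converse}
Let $X$ be a Banach lattice and let $1\le p<\infty$. The following assertions are equivalent:
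\begin{enumerate}[label=\upshape(\roman*)]
\item \emph{Lebesgue structure:} $X$ is lattice isomorphic to $L^p(\mu)$ for some measure $\mu$.
\item \emph{Hereditary Weis property:} Every closed sublattice of $L^p(0,1;X)$ has the Weis property.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ri}
Let $X$ be a rearrangement invariant Banach function space over $(0,1)$ and let $\phi(t)=\norm{\one_{(0,t)}}$. If all closed sublattices of $X$ have the Weis property, then $\phi(t)\asymp t^{1/p}$ for some $p\in[1,\infty]$.

In particular, for a Young function $F$, all closed sublattices of $L^F(0,1)$ have the Weis property if and only if $L^F(0,1)=L^p(0,1)$ for some $p\in[1,\infty)$.
\end{theorem}

Both theorems rest on the following construction. We identify the circle $\T=\R/\Z$ with $[0,1)$.

\begin{lemma}\label{lem:rot}
Let $Y$ be a Banach lattice and let $U_n,V_n\colon L^\infty(\T)\to Y$, $n\in\N$, be non-zero lattice homomorphisms, all with mutually disjoint ranges. Assume the following.
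\begin{enumerate}[label=\upshape(\alph*)]
\item Each $U_n$ and $V_n$ is continuous for the $L^1$-norm on the unit ball of $L^\infty(\T)$.
\item The norm of a finite sum $\sum_n(U_nf_n+V_ng_n)$ does not change if each of the functions $f_n$, $g_n$ is replaced by a rotation of itself.
\item For each $n$ there is an arc $I_n=[0,t_n)$ with $0<t_n\le\frac12$ such that
\[
\frac{\norm{U_n\one_{I_n}}}{\norm{U_n\one}}\ge e^{2n}\,\frac{\norm{V_n\one_{I_n}}}{\norm{V_n\one}}.
\]
\end{enumerate}
Then $Y$ has a closed sublattice without the Weis property.
\end{lemma}

\begin{proof}
Finitely many rotations of $I_n$ cover $\T$, so the numerators in (c) are non-zero. After multiplying $V_n$ by a constant we have $\norm{U_n\one_{I_n}}=\norm{V_n\one_{I_n}}$, and hence $\norm{U_n\one}\le e^{-2n}\norm{V_n\one}$.

Let $w_n(s)=e^{-ns}$ on $[0,1)$. For finitely supported sequences $f=(f_n)$ in $L^\infty(\T)$ set
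\[
Jf=\sum_n\big(U_nf_n+V_n(w_nf_n)\big).
\]
This is a lattice homomorphism, so the closure $Z$ of its range is a sublattice of $Y$.

Define $(S_tf)_n(s)=f_n(s-t/n)$ if $s\ge t/n$, and $(S_tf)_n(s)=0$ otherwise. Then $|(S_tf)_n|$ is dominated by a rotation of $|f_n|$, and $w_n|(S_tf)_n|$ is dominated by $e^{-t}$ times a rotation of $w_n|f_n|$. By (b), $\norm{JS_tf}\le\norm{Jf}$, and the $V$-part of $JS_tf$ has norm at most $e^{-t}\norm{Jf}$. So $T(t)Jf=JS_tf$ defines a positive contraction semigroup on $Z$. It is strongly continuous by (a); let $A$ be its generator.

If the only non-zero entry of $f$ is $f_n=\one_{I_n}$, then
\[
\norm{T(t)Jf}\ge\norm{U_n\one_{I_n}}\ge\tfrac12\norm{Jf}\qquad\text{for }t\le n/2.
\]
Thus $\omega(A)=0$.

Now let $f\ge0$. Averaging over all rotations, which is justified by (a), gives
\[
\Big(\int f_n\Big)\norm{V_n\one}\le\norm{V_nf_n}\le e^n\norm{Jf}.
\]
Moreover, $\int_0^\tau e^{t/2}(S_tf)_n\dx t\le ne^{n/2}(\int f_n)\one$. Estimating the $V$-part and the $U$-part separately, we obtain
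\[
\Big\lVert\int_0^\tau e^{t/2}T(t)Jf\dx t\Big\rVert\le\Big(2+\sum_nne^{-n/2}\Big)\norm{Jf}
\]
for all $\tau$. Hence $s(A)\le-\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
``(i) $\Rightarrow$ (ii)'' By the Kakutani--Bohnenblust theorem \cite[Theorem~1.b.2]{LT2}, all these sublattices are lattice isomorphic to $L^p$-spaces. So Weis's theorem applies.

``(ii) $\Rightarrow$ (i)'' If $\norm{\sum_jx_j}^p\asymp\sum_j\norm{x_j}^p$ for all finite disjoint families in $X^+$, then $X$ contains no sublattice isomorphic to $c_0$, so it is order continuous, and (i) holds by \cite[Theorem~1.b.12]{LT2}. Suppose that (i) fails. Then for each $n$ there are disjoint non-zero $x_1,\dots,x_d\in X^+$, with sum $x$, such that the quotient of $\norm{x}$ and $(\sum_j\norm{x_j}^p)^{1/p}$ lies outside $[e^{-2n},e^{2n}]$. Define lattice homomorphisms $J_1,J_2\colon L^\infty(\T)\to L^p(\T;X)$ by
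\[
(J_1f)(s)=f(s)\,x,\qquad(J_2f)(s)=\sum_{j=1}^df(s+j/d)\,x_j.
\]
Both commute with rotations, and $\norm{J_1\one}=\norm{J_2\one}$. For $I_n=[0,\frac1{2d})$ we have
\[
\norm{J_1\one_{I_n}}^p=|I_n|\norm{x}^p,\qquad\norm{J_2\one_{I_n}}^p=|I_n|\sum_j\norm{x_j}^p.
\]
So $J_1$ and $J_2$, in a suitable order, can serve as $U_n$ and $V_n$ in condition (c) of Lemma~\ref{lem:rot}. The space $L^p(0,1;X)$ is lattice isometric to an $\ell^p$-sum of countably many copies of $L^p(\T;X)$. We let each of the maps $U_n$, $V_n$ take values in its own copy. Then (a) and (b) hold, too, and the lemma shows that (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ri}]
Suppose that $\phi$ is not equivalent to a power; in particular, $\phi(0+)=0$. We claim that for all $a_0\in(0,1]$ and $K>1$ there are $a,a'\le a_0$ and $t\le\frac12$ with
\[
\phi(ta)/\phi(a)\ge K\,\phi(ta')/\phi(a').
\]
Otherwise, as in Zippin's argument \cite{Z}, the sequence $c(k)=\log(\phi(2^{-k}a_0)/\phi(a_0))$ satisfies $|c(k+l)-c(k)-c(l)|\le\log K$. It then stays within distance $\log K$ of a linear function. Since $\phi$ is increasing and $\phi(t)/t$ is decreasing, this would give $\phi(t)\asymp t^{1/p}$ for some $p\in[1,\infty]$.

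Apply the claim with $K=e^{2n}$ and $a_0=2^{-n-1}$. Let $U_n$ and $V_n$ transplant functions affinely onto intervals of lengths $a$ and $a'$, where all these intervals are disjoint. Conditions (a) and (b) of Lemma~\ref{lem:rot} follow from $\phi(0+)=0$ and from rearrangement invariance, and (c) holds by the claim. So $X$ has a closed sublattice without the Weis property.

For $X=L^F(0,1)$ we have $\phi(t)=1/F^{-1}(1/t)\to0$ as $t\downarrow0$. Thus $\phi(t)\asymp t^{1/p}$ forces $p<\infty$ and $F(t)\asymp t^p$ for large $t$. The reverse implication follows as in the previous proof.
\end{proof}

\section{Lorentz, mixed norm and regular Orlicz spaces}\label{sec:classical}

In the classical scales there is no need to pass to sublattices. In particular, part (a) of the next theorem shows that some irregularity of $F$ is indispensable in Theorem~\ref{thm:main}. It covers, for instance, $F(t)\asymp t^p(\log t)^a$ for large $t$, with $p>1$ and $a\ne0$.

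\begin{theorem}\label{thm:classical}
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $F$ be a Young function such that $tF'(t)/F(t)$ is monotone for large $t$ and has a finite limit $p$. Then $L^F(0,1)$ has the Weis property if and only if $F(t)\asymp t^p$ for large $t$.
\item For $1<p<\infty$ and $1\le q<\infty$, the Lorentz space $L^{p,q}(0,1)$ has the Weis property if and only if $p=q$.
\item For $1\le p,q<\infty$, the space $L^q(0,1;L^p(0,1))$ has the Weis property if and only if $p=q$.
\end{enumerate}
\end{theorem}

In each part, sufficiency is Weis's theorem. All spaces in the theorem have order continuous norm.

\begin{proof}[Proof of Theorem~\ref{thm:classical}{\upshape(a)}]
Let $c(u)=\log F(e^u)-pu$ and assume that $c$ is unbounded at $\infty$. Since $c'$ tends monotonically to $0$, the function $c$ is eventually concave and increasing, or eventually convex and decreasing. In both cases, if $u,u'$ are large and $c(u')=c(u)-1$, then $y\mapsto c(u'+y)-c(u+y)$ increases from $-1$ to $0$ on $[0,\infty)$.

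For each $n\in\N$ choose $u_{n,0},\dots,u_{n,n}$ with $c(u_{n,k})=c(u_{n,0})-k$. We take them so large that the preceding observation applies, that $|c'|\le1/n$ on $[u_{n,k}-n,\infty)$, and that $\sum_{n,k}1/F(e^{u_{n,k}})\le1$. Set
\[
F_{n,k}(t)=F(e^{u_{n,k}}t)/F(e^{u_{n,k}}).
\]
These are convex functions with $F_{n,k}(1)=1$ and the following properties:
\begin{itemize}
\item $F_{n,k}\le e^{-n}$ on $[0,e^{-n}]$;
\item $e^{-1}t^p\le F_{n,k}(t)\le e\,t^p$ on $[e^{-n},1]$;
\item on $[1,\infty)$, the quotient $F_{n,k+1}/F_{n,k}$ lies in $[1,e]$ and tends to $e$.
\end{itemize}
Consider sequences $f=(f_n)$ of functions $f_n$ on $(0,n+1)$, with the Luxemburg norm that belongs to the modular
\[
\varrho(f)=\sum_n\sum_{k=0}^n\int_k^{k+1}F_{n,k}(|f_n(s)|)\dx s.
\]
The resulting space is lattice isometric to a band in $L^F(0,1)$: map the $k$-th unit interval of the $n$-th component onto an interval of length $1/F(e^{u_{n,k}})$, and multiply by $e^{u_{n,k}}$.

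Let $T(t)$ be the right translation by $t$ in each component, and put $C=\sum_n(n+1)e^{-n}$. Since $F_{n,k+1}\le e^2F_{n,k}+e^{-n}$, we have $\varrho(T(t)f)\le e^2\varrho(f)+C$ for $t\le1$. So $T$ is a locally bounded positive semigroup. It is strongly continuous because bounded functions with finitely many non-zero components are dense. Let $A$ be its generator.

Let $f$ have the single component $f_n=H\one_{(0,1/F_{n,0}(H))}$ with $H\ge1$. Then $\norm{f}=1$, and for each $\lambda>0$,
\[
\varrho(T(n)f/\lambda)=F_{n,n}(H/\lambda)/F_{n,0}(H)\longrightarrow e^n\lambda^{-p}\qquad\text{as }H\to\infty.
\]
Hence $\norm{T(n)}\ge e^{n/p}$, so $\omega(A)\ge1/p$.

Now let $f\ge0$ with $\varrho(f)\le1$, and set $a_{n,k}=\int_k^{k+1}f_n$. Jensen's inequality gives $\sum_{n,k}F_{n,k}(a_{n,k})\le1$. Thus $a_{n,k}\le1$ and $\sum_{n,k}a_{n,k}^p\le e+C$. Fix $\lambda>0$. On the $k$-th unit interval of the $n$-th component, $\int_0^\tau e^{-\lambda t}T(t)f\dx t$ is at most
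\[
d_{n,k}=\sum_{l\le k}e^{-\lambda(k-l-1)}a_{n,l}.
\]
By Young's inequality, the $\ell^p$-norm of $(d_{n,k})$ is at most a constant $C_\lambda$. Hence $\sum_{n,k}F_{n,k}(d_{n,k}/C_\lambda)\le e+C$. So the integrals are uniformly bounded for every $\lambda>0$, and $s(A)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}{\upshape(b)} and {\upshape(c)}]
Let $p\ne q$ and let $X$ be the space in question. Set $E=\ell^{p,q}$, with a symmetric norm, in case (b), and $E=\ell^p$ in case (c). The indicator function of $L$ coordinates has norm $\asymp L^{1/p}$ in $E$. Implicit constants depend only on $p$ and $q$.

\emph{Step 1: A discrete model.}
For $n\in\N$ let $L=16^n$ and $N=N_n=2^nL$. Split $\{0,\dots,(n+1)N-1\}$ into consecutive windows $W_0,\dots,W_n$ of length $N$. Split $W_k$ into consecutive groups of length $L_k$, where $L_k=2^kL$ if $q<p$ and $L_k=2^{n-k}L$ if $q>p$. Set $w_k=N^{-1/q}L_k^{1/q-1/p}$. Then $w_{k+1}/w_k=2^d$ with $d=|\frac1p-\frac1q|>0$. Let $Z_n$ be $\R^{(n+1)N}$ with the norm given by
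\[
\norm{z}^q=\sum_{k=0}^n\ \sum_{\text{groups }G\subseteq W_k}w_k^q\norm{z\one_G}_E^q.
\]
Then $\norm{\one_{W_k}}\asymp1$. By the symmetry of $E$ and H\"older's inequality, the mean $a_k$ of $|z|$ over $W_k$ satisfies $a_k\lesssim\norm{z\one_{W_k}}$.

Let $S$ be the nilpotent right shift on $Z_n$. For $l\le N$, the shift $S^l$ moves each group into at most three groups, each group receives entries from at most three groups, and the weights involved are comparable. So $\norm{S^l}\le M^{1+l/N}$ for all $l$, with $M\ge1$ independent of $n$. For $A_n=N(S-\id)$ we have $e^{tA_n}=\E S^{\Pi}$, where $\Pi$ is Poisson distributed with mean $Nt$. Therefore $\norm{e^{tA_n}}\le Me^{(M-1)t}$. So the $e^{tA_n}$ define a positive $C_0$-semigroup $T$ on the $\ell^q$-sum $Z$ of the spaces $Z_n$. Let $A$ be its generator.

For $t=n$, the variance of $\Pi$ is $nN\le L^2/8$. Chebyshev's inequality gives
\[
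e^{nA_n}\one_{[0,2L)}\ge\tfrac12\one_{[nN+L/2,\;nN+3L/2)}.
\]
Thus $\norm{T(n)}\gtrsim w_n/w_0=2^{dn}$, and $\omega(A)>0$.

For $0<\lambda\le1$ we have
\[
\int_0^\infty e^{-\lambda t}e^{tA_n}\dx t\le\frac1N\sum_{l\ge0}e^{-\lambda l/(2N)}S^l.
\]
The right-hand side maps $z\ge0$ to a vector whose entries on $W_k$ are at most $\sum_{k'\le k}e^{-\lambda(k-k'-1)/2}a_{k'}$. By Young's inequality on $\ell^q$, these operators are bounded uniformly in $n$. So $s(A)\le0$.

\emph{Step 2: Embedding the model.}
Enumerate the groups of all $Z_n$. In case (c), choose disjoint sets $B_G\subseteq(0,1)$ of positive measure, and represent the coordinates in $G$ by the rectangles $B_G\times[i/|G|,(i+1)/|G|)$. In case (b), represent them by $|G|$ sets of measure $\varepsilon_G$. We choose all these sets disjoint, with $|G'|\varepsilon_{G'}\le\varepsilon_G/2$ for the successor $G'$ of $G$.

For functions $f_G$ in the span of the indicator functions that belong to $G$, we then have $\norm{\sum_Gf_G}^q\asymp\sum_G\norm{f_G}^q$. This is clear in case (c). In case (b) it follows from
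\[
\norm{f}^q\asymp\int_0^\infty s^{q-1}\,|\{|f|>s\}|^{q/p}\dx s,
\]
because for each $s$ the non-zero numbers $|\{|f_G|>s\}|$ decrease geometrically. After rescaling each group, we can thus identify $Z$ with a closed sublattice of $X$. Averaging over the chosen sets is a positive contractive projection $P$ of $X$ onto $Z$.

\emph{Step 3: Extending the semigroup.}
Let $X_n$ be the band generated by $Z_n$. Let $D(t)$ be multiplication by $e^{-N_nt}$ on each $X_n$ and by $e^{-t}$ on the band disjoint from all $X_n$. This is a $C_0$-semigroup that commutes with $P$ and satisfies $\norm{D(t)}\le e^{-t}$. Hence
\[
\tilde T(t)=T(t)P+D(t)(\id-P)
\]
is a $C_0$-semigroup on $X$ with spectral bound at most $0$ and positive growth bound. On $X_n$ it equals $e^{-N_nt}\exp(tN_nSP)\ge0$, and on the remaining band it equals $e^{-t}\id$. So $\tilde T$ is positive, and $X$ does not have the Weis property.
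\end{proof}

\end{document}
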